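\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Ddb}{\mathbb{D}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Joint $H^\infty$-functional calculus: a short proof]
{A short proof of the joint $H^\infty$-functional calculus theorem for
Ritt operators and sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arrigoni and Le Merdy proved that finitely many commuting Ritt (or sectorial)
operators on $X$, each with an $H^\infty$ functional calculus, have a joint one
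for all larger angles, whenever $X$ is a Banach lattice or one of $X,X^*$ has
property $(\alpha)$. We give a short proof which does not use the
Franks-McIntosh decomposition. It is an induction on the number of operators, in
which each step takes a square root of a Cauchy kernel. Its only geometric input
is the two-variable property $(\mathrm A)$. The same kernel estimate yields the
joint dilation theorem on $L^p$-spaces and the multivariable von Neumann type
inequality of these authors.
\end{abstract}

\maketitle

\section{Introduction}

The joint $H^\infty$-functional calculus of commuting sectorial operators goes
back to Albrecht \cite{Al} and was developed in \cite{FM,KW,LLL}. Its counterpart
for Ritt operators, which builds on the one-variable theory of \cite{LM}, was set
up in \cite{ALM,MR}. A basic question is whether a joint calculus exists as soon as
each operator has a calculus of its own. The answer depends on the geometry of the
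space. The purpose of this paper is to give a short proof of the following theorem
of Arrigoni and Le Merdy \cite[Theorems 1.1 and 3.1]{ALM}, together with its
sectorial version. Here $B_\gamma$ is the Stolz domain of angle $\gamma$.

\begin{theorem}\label{Th11}
Suppose that $X$ is a Banach lattice, or that $X$ or $X^*$ has property
$(\alpha)$. Let $0<\gamma_k<\gamma_k'<\frac{\pi}{2}$ for $k=1,\ldots,d$, and let
$T_1,\ldots,T_d$ be commuting Ritt operators on $X$. If each $T_k$ has an
$H^\infty(B_{\gamma_k})$ functional calculus, then $(T_1,\ldots,T_d)$ has an
$H^\infty(B_{\gamma_1'}\times\cdots\times B_{\gamma_d'})$ joint functional calculus.
\end{theorem}

The proof in \cite{ALM} rests on a Franks-McIntosh decomposition of bounded
holomorphic functions on products of Stolz domains. This decomposition is obtained
from orthogonal polynomials on small arcs, Runge's theorem and inner-outer
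factorisation. It is then combined with $d$-variable forms of property $(\alpha)$
and of Khintchine's inequality, and with two limiting procedures. The recent
extension to Ritt$_E$ operators \cite[Proposition 5.1]{LMR} refers to \cite{ALM}
for the Ritt case.

For two sectorial operators the result is due to Lancien, Lancien and Le Merdy
\cite{LLL}, who isolated the relevant geometric condition, called property
$(\mathrm A)$. Kalton and Weis \cite{KW} gave another approach, through an
operator-valued calculus for injective sectorial operators with dense range. Their
method can be iterated under property $(\alpha)$, by means of $R$-boundedness.
Under property $(\mathrm A)$, which is what is available on a general lattice, it
gives weak $R$-boundedness only. To pass from there to Ritt operators one would
also need a multivariable transfer principle such as the one of Mohanty and Ray
\cite{MR}, with control of the angles.

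Our proof occupies Sections \ref{FC} and \ref{Automatic} and treats Ritt and
sectorial operators at once. Cauchy's formula reduces the theorem to the
unconditionality of a family of products of $d$ kernels. Property $(\mathrm A)$
shows that if $(U_j)_j$ and $(V_l)_l$ are unconditional families of operators, then
so is $((U_jV_l)^2)_{j,l}$. This can be repeated at the cost of a square root each
time, and the roots exist because the kernel has no zeros. No series expansion of
functions, $R$-boundedness, transfer principle or approximation of the operators is
needed.

The closest earlier argument is that of Kalton and Weis, and we borrow from it.
The kernel appears in \cite{FM}, \cite[Proposition 4.2]{KW} and
\cite[Section 6]{ALM}. Averaging over dyadic sequences and splitting the kernel
into two square roots come from the one-variable proof of \cite[Theorem 4.4]{KW},
and our Proposition \ref{Product} is a variant of \cite[Theorem 3.3 (3)]{KW}. What
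we add is the induction on all positive powers of the kernel simultaneously,
carried out directly on the boundary of the domain. It shows in passing that
property $(\mathrm A)$ suffices for every $d$, whereas \cite{ALM} uses a
$d$-variable property $(A_d)$.

The kernel estimate also leads quickly to the other two results stated in the
introduction of \cite{ALM}. Section \ref{Dilations} contains an explicit
construction for the first one.

\begin{theorem}\label{Th12}
Let $1<p<\infty$ and let $T_1,\ldots,T_d$ be commuting Ritt operators on
$L^p(\Sigma)$. The following are equivalent.
\begin{itemize}
\item[(1)] $(T_1,\ldots,T_d)$ has an
$H^\infty(B_{\gamma_1}\times\cdots\times B_{\gamma_d})$ joint functional calculus
for some $\gamma_1,\ldots,\gamma_d\in(0,\frac{\pi}{2})$.
\item[(2)] There are commuting positive contractive Ritt operators
$R_1,\ldots,R_d$ on some $L^p(\Omega)$ and bounded maps
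$J\colon L^p(\Sigma)\to L^p(\Omega)$, $Q\colon L^p(\Omega)\to L^p(\Sigma)$ with
$T_1^{n_1}\cdots T_d^{n_d}=QR_1^{n_1}\cdots R_d^{n_d}J$ for all $n\in\Ndb^d$.
\end{itemize}
\end{theorem}

The second one is proved in Section \ref{Hilbert}.

\begin{theorem}\label{Th13}
Let $d\geq 3$ and let $T_1,\ldots,T_d$ be commuting contractions on a Hilbert
space, of which $T_1,\ldots,T_{d-2}$ are Ritt operators. Then there is a constant
$C$ such that $\norm{\phi(T_1,\ldots,T_d)}\leq C\norm{\phi}_{\infty,\Ddb^d}$ for all
polynomials $\phi$ in $d$ variables.
\end{theorem}

Our notation is as follows. Banach spaces are complex, $B(X)$ is the algebra of
bounded operators on $X$, and $R(z,A)=(zI_X-A)^{-1}$. The open unit disc and the
unit circle are $\Ddb$ and $\Tdb$, and $\Ndb=\{0,1,\ldots\}$. The supremum norm of
$f$ on a set $\mathcal O$ is $\norm{f}_{\infty,\mathcal O}$, or $\norm{f}_\infty$
when $\mathcal O$ is the domain of $f$. For $z\neq 0$ we put
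$$
m(z)=\min\{|z|,|z|^{-1}\}.
$$
Constants implicit in $\lesssim$ may depend on the space, the operators, the angles
and the exponent $s$ used below.

\section{Functional calculus and a Cauchy formula}\label{FC}

Let $\Sigma_\theta=\{z\neq 0:|\mathrm{Arg}\,z|<\theta\}$ for $0<\theta<\pi$. For
$0<\theta<\frac{\pi}{2}$, let $B_\theta$ be the interior of the convex hull of $1$
and the disc $\{|\lambda|<\sin\theta\}$. An operator $T\in B(X)$ is a Ritt operator
if the sequences $(T^n)_{n\geq 1}$ and $(n(T^n-T^{n-1}))_{n\geq 1}$ are bounded.
We use one notation for two settings.
\begin{itemize}
\item \emph{Sectorial case:} $S_\theta=\Sigma_\theta$, angles lie in $(0,\pi)$, and
$A$ is a closed densely defined operator.
\item \emph{Ritt case:} $S_\theta=1-B_\theta$, angles lie in $(0,\frac{\pi}{2})$,
and $A=I_X-T$ with $T$ a Ritt operator.
\end{itemize}
In both cases $S_\theta$ is a simply connected subdomain of $\Sigma_\theta$. We say
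that $A$ is of type $\omega$ if $\sigma(A)\subset\overline{S_\omega}$ and $zR(z,A)$
is bounded outside $\overline{S_\mu}$ for each $\mu>\omega$. In the first case this
defines sectorial operators. In the second, $A$ is always of some type
\cite[Lemma 2.1]{LM}. We make no assumption on the kernel or the range of $A$.

Let $A_1,\ldots,A_d$ have commuting resolvents and types $\omega_k<\theta_k$. For
$\Lambda\subset\{1,\ldots,d\}$, the space
$H^\infty_0(\prod_{k\in\Lambda}S_{\theta_k})$ consists of the holomorphic functions
$f$ of the variables $(z_k)_{k\in\Lambda}$ such that
$|f(z)|\leq c\prod_{k\in\Lambda}m(z_k)^s$ for some $c,s>0$. For such $f$ one sets
\begin{equation}\label{Def}
f(A_1,\ldots,A_d)=\frac{1}{(2\pi i)^{|\Lambda|}}
\int_{\prod_{k\in\Lambda}\partial S_{\nu_k}}f(z)\prod_{k\in\Lambda}R(z_k,A_k)\,dz_k,
\end{equation}
with positively oriented contours and any $\nu_k\in(\omega_k,\theta_k)$. For
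$\Lambda=\emptyset$ this means that a constant $a$ is sent to $aI_X$. The
definition extends linearly to the sum
$H^\infty_{0,1}(S_{\theta_1}\times\cdots\times S_{\theta_d})$ of these $2^d$ spaces.
As usual, the integral does not depend on the $\nu_k$, the one-variable calculus is
multiplicative, and in the Ritt case polynomials take their ordinary values (see
\cite{Haa,LM}).

\begin{definition}
The tuple $(A_1,\ldots,A_d)$, of types $\omega_k<\theta_k$, has an
$H^\infty(S_{\theta_1}\times\cdots\times S_{\theta_d})$ joint functional calculus
if $\norm{f(A_1,\ldots,A_d)}\lesssim\norm{f}_\infty$ for
$f\in H^\infty_{0,1}(S_{\theta_1}\times\cdots\times S_{\theta_d})$. The word
``joint'' is dropped when $d=1$.
\end{definition}

In the Ritt case, the substitution $\lambda_k=1-z_k$ turns this into the definition
of an $H^\infty(B_{\theta_1}\times\cdots\times B_{\theta_d})$ joint functional
calculus for $(T_1,\ldots,T_d)$ given in \cite{ALM}.

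As in that paper, the components of $f=\sum_\Lambda f_\Lambda$ are recovered by
inclusion-exclusion. Let $p_kf$ be the limit of $f$ as $z_k\to 0$. Then
$p_kf_\Lambda$ equals $0$ if $k\in\Lambda$ and $f_\Lambda$ otherwise. Hence
\begin{equation}\label{Faces}
f_\Lambda=\prod_{k\in\Lambda}(1-p_k)\prod_{k\notin\Lambda}p_k\,f
\qquad\hbox{and}\qquad
\norm{f_\Lambda}_\infty\leq 2^d\norm{f}_\infty.
\end{equation}

Consider now a single operator $A$ of type $\omega$, and angles
$\omega<\theta<\nu<\theta'$. Let $\Gamma=\partial S_\nu\setminus\{0\}$. Using
principal square roots, put
$$
K_z(w)=\frac{z^{1/2}\,w^{1/2}}{z-w},\qquad z\in\Gamma,\ w\in S_\theta.
$$
We have $|z|+|w|\lesssim|z-w|$. On the straight parts of $\Gamma$, this holds
because the angle between $z$ and $w$ is at least $\nu-\theta$. In the Ritt case
there remains a circular arc, which is at a positive distance from the bounded set
$S_\theta$. Therefore
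\begin{equation}\label{Decay}
|K_z(w)|\lesssim m(w/z)^{1/2},\qquad z\in\Gamma,\ w\in S_\theta.
\end{equation}
In particular $K_z\in H^\infty_0(S_\theta)$.

\begin{lemma}\label{Cauchy}
The function $z\mapsto K_z(A)$ is bounded and continuous on $\Gamma$, and
$$
g(A)=\frac{1}{2\pi i}\int_\Gamma g(z)K_z(A)\,\frac{dz}{z},
\qquad g\in H^\infty_0(S_{\theta'}).
$$
\end{lemma}

\begin{proof}
For $w\in S_\theta$, apply Cauchy's formula to $z\mapsto g(z)z^{-1/2}w^{1/2}$ on
$S_\nu\cap\{r<|z|<1/r\}$. The arcs of radii $r$ and $1/r$ contribute $O(r^{1/2})$
as $r\to 0$, so
$$
g(w)=\frac{1}{2\pi i}\int_\Gamma g(z)K_z(w)\,\frac{dz}{z}.
$$
Fix $\mu\in(\omega,\theta)$. By (\ref{Decay}), the integral
$\int_{\partial S_\mu}|K_z(w)|\,\norm{R(w,A)}\,|dw|$ is bounded uniformly in
$z\in\Gamma$. Thus $K_z(A)$ is bounded, and it is continuous by dominated
convergence. Since $\int_\Gamma|g(z)|\,|dz/z|<\infty$, we may multiply the last
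display by $R(w,A)$, integrate over $\partial S_\mu$ and apply Fubini's theorem.
\end{proof}

The circles $|z|=2^n$, $n\in\Zdb$, cut $\Gamma$ into arcs, which we index by a
countable set $\I$. There are at most two arcs between consecutive circles, and all
but finitely many are radial segments. Parametrise them at constant speed by
$z_j\colon[0,1]\to\Gamma$, $j\in\I$, respecting the orientation. The functions
$\rho_j=z_j'/(2\pi i z_j)$ are then uniformly bounded. By (\ref{Decay}), for every
$s>0$,
\begin{equation}\label{Sum}
\sum_{j\in\I}|K_{z_j(t)}(w)|^s\lesssim\sum_{n\in\Zdb}m(2^{-n}w)^{s/2}\lesssim 1,
\qquad t\in[0,1],\ w\in S_\theta.
\end{equation}

The function $(t,w)\mapsto K_{z_j(t)}(w)$ has no zero on the simply connected set
$[0,1]\times S_\theta$. We fix a continuous logarithm of it and use it to define
the powers $K_{z_j(t)}^s$, $s>0$. They belong to $H^\infty_0(S_\theta)$ by
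(\ref{Decay}), and $K^s_{z_j(t)}(A)$ is norm continuous in $t$ by dominated
convergence.

We return to $A_1,\ldots,A_d$ and make this construction for each $k$, with angles
$\omega_k<\theta_k<\nu_k<\theta_k'$. This gives sets $\I_k$ and functions
$z_{k,j},\rho_{k,j}$. For $j\in\I_1\times\cdots\times\I_d$ and $t\in[0,1]^d$, put
$$
z_j(t)=\bigl(z_{k,j_k}(t_k)\bigr)_{k=1}^d,\qquad
\rho_j(t)=\prod_{k=1}^d\rho_{k,j_k}(t_k),\qquad
W_j^{(s)}(t)=\prod_{k=1}^dK^s_{z_{k,j_k}(t_k)}(A_k).
$$
The factors in the last product commute, so that
\begin{equation}\label{Square}
W_j^{(s)}(t)=\bigl(W_j^{(s/2)}(t)\bigr)^2.
\end{equation}

Let $f\in H^\infty_0(S_{\theta_1'}\times\cdots\times S_{\theta_d'})$. By Lemma
\ref{Cauchy} and Fubini's theorem, we can replace $R(z_k,A_k)$ by
$K_{z_k}(A_k)/z_k$ in (\ref{Def}), one variable at a time. Indeed both are
$O(|z_k|^{-1})$, and $f$ is integrable for $\prod_k|dz_k/z_k|$. Inserting the
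parametrisations, we obtain the absolutely convergent representation
\begin{equation}\label{Rep}
f(A_1,\ldots,A_d)=\int_{[0,1]^d}\sum_j\rho_j(t)\,f(z_j(t))\,W^{(1)}_j(t)\,dt.
\end{equation}

\section{Automaticity of the joint calculus}\label{Automatic}

Let $(\varepsilon_j)_j$ and $(\varepsilon_l')_l$ be two independent Rademacher
families. For a finite array $(x_{jl})$ in a Banach space, write
$$
N(x_{jl})=\Bigl(\Edb\Bignorm{\sum_{j,l}\varepsilon_j\varepsilon_l'\,x_{jl}}^2\Bigr)^{1/2}.
$$
The space $X$ has property $(\alpha)$ \cite{Pi} if there is a constant $C$ such
that $N(a_{jl}x_{jl})\leq CN(x_{jl})$ for all finite arrays in $X$ and all scalars
$|a_{jl}|\leq 1$. It has property $(\mathrm A)$ \cite{LLL} if there is a constant
$C_X$ such that, for all finite arrays in $X$ and $X^*$,
\begin{equation}\label{A}
\sum_{j,l}|\langle x_{jl}^*,x_{jl}\rangle|\leq C_X\,N(x_{jl}^*)\,N(x_{jl}).
\end{equation}

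We prove the following form of Theorem \ref{Th11}.

\begin{theorem}\label{Main}
Let $X$ have property $(\mathrm A)$, as is the case if $X$ is a Banach lattice or
if $X$ or $X^*$ has property $(\alpha)$. The following hold for every $d\geq 1$.
\begin{itemize}
\item[(\textbf{P1})] If $T_1,\ldots,T_d$ are commuting Ritt operators on $X$, each
$T_k$ has an $H^\infty(B_{\theta_k})$ functional calculus and
$\theta_k<\theta_k'<\frac{\pi}{2}$, then $(T_1,\ldots,T_d)$ has an
$H^\infty(B_{\theta_1'}\times\cdots\times B_{\theta_d'})$ joint functional calculus.
\item[(\textbf{P2})] If $A_1,\ldots,A_d$ are sectorial operators on $X$ with
commuting resolvents, each $A_k$ has an $H^\infty(\Sigma_{\theta_k})$ functional
calculus and $\theta_k<\theta_k'<\pi$, then $(A_1,\ldots,A_d)$ has an
$H^\infty(\Sigma_{\theta_1'}\times\cdots\times\Sigma_{\theta_d'})$ joint functional
calculus.
\end{itemize}
\end{theorem}

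The unconditionality of a countable family $U=(U_j)_j$ in $B(X)$ is measured by
$$
u(U)=\sup_a\Bignorm{\sum_ja_jU_j}
=\sup_{\norm{x},\norm{x^*}\leq 1}\ \sum_j|\langle x^*,U_jx\rangle|,
$$
where $a$ runs over the finitely supported scalar families with $|a_j|\leq 1$. The
theorem will follow from (\ref{Rep}) and three propositions. The first one is known
(see \cite{LLL} and \cite[Section 3]{KW}), and we recall its proof.

\begin{proposition}\label{Geometry}
If $X$ is a Banach lattice, or if $X$ or $X^*$ has property $(\alpha)$, then $X$
has property $(\mathrm A)$.
\end{proposition}

\begin{proposition}\label{Product}
Let $X$ have property $(\mathrm A)$. For families $U=(U_j)_j$ and $V=(V_l)_l$ in
$B(X)$ with $u(U),u(V)<\infty$, we have
$$
u\Bigl(\bigl((U_jV_l)^2\bigr)_{j,l}\Bigr)\leq C_X\,u(U)^2\,u(V)^2.
$$
\end{proposition}

\begin{proposition}\label{Key}
In the setting of Section \ref{FC}, suppose that $X$ has property $(\mathrm A)$ and
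that each $A_k$ has an $H^\infty(S_{\theta_k})$ functional calculus. Then
$$
\sup_{t\in[0,1]^d}u\bigl(W^{(s)}(t)\bigr)<\infty\qquad\hbox{for every } s>0.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Geometry}]
For suitable unimodular scalars $a_{jl}$, the left side of (\ref{A}) equals
$$
\Edb\Bigl\langle\sum_{j,l}\varepsilon_j\varepsilon_l'\,x_{jl}^*,
\sum_{j,l}\varepsilon_j\varepsilon_l'\,a_{jl}x_{jl}\Bigr\rangle
\leq N(x_{jl}^*)\,N(a_{jl}x_{jl}).
$$
This settles the case when $X$ has property $(\alpha)$. If $X^*$ has it, attach the
$a_{jl}$ to the $x^*_{jl}$ instead.

In a Banach lattice, the Cauchy-Schwarz inequality \cite[Proposition 1.d.2]{LT}
bounds the left side of (\ref{A}) by
$\norm{(\sum|x_{jl}^*|^2)^{1/2}}\,\norm{(\sum|x_{jl}|^2)^{1/2}}$. For scalars,
Minkowski's inequality and two uses of Khintchine's inequality give
$$
\Bigl(\sum_{j,l}|x_{jl}|^2\Bigr)^{1/2}\leq
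C\,\Edb\Bigl|\sum_{j,l}\varepsilon_j\varepsilon_l'\,x_{jl}\Bigr|
$$
with $C$ absolute. By Krivine's calculus \cite[Theorem 1.d.1]{LT}, this homogeneous
inequality holds in every Banach lattice. Taking norms in $X$ and in $X^*$ yields
(\ref{A}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Product}]
We may assume that the families are finite. For every choice of signs, the operator
$$
\sum_{j,l}\varepsilon_j\varepsilon_l'\,U_jV_l
=\Bigl(\sum_j\varepsilon_jU_j\Bigr)\Bigl(\sum_l\varepsilon_l'V_l\Bigr)
$$
and its adjoint have norm at most $u(U)u(V)$. Now apply (\ref{A}) to
$x_{jl}=U_jV_lx$ and $x_{jl}^*=(U_jV_l)^*x^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Key}]
We argue by induction on $d$, for all $s>0$ at once. If $d=1$, the functional
calculus of $A_1$ and (\ref{Sum}) give, for finitely supported $|a_j|\leq 1$,
$$
\Bignorm{\sum_ja_jW_j^{(s)}(t)}\lesssim
\sup_{w\in S_{\theta_1}}\sum_j|K_{z_j(t)}(w)|^s\lesssim 1.
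$$
Let $d\geq 2$. Let $U$ be the family $W^{(s/2)}(t_1,\ldots,t_{d-1})$ attached to
$(A_1,\ldots,A_{d-1})$, where $(j_1,\ldots,j_{d-1})$ is regarded as a single index.
Let $V$ be the family $W^{(s/2)}(t_d)$ attached to $A_d$. By induction, $u(U)$ and
$u(V)$ are bounded uniformly in $t$. By (\ref{Square}), $W^{(s)}(t)$ is the family
$((U_jV_l)^2)_{j,l}$, and Proposition \ref{Product} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In case (\textbf{P1}), put $A_k=I_X-T_k$. In both cases, let
$f\in H^\infty_0(S_{\theta_1'}\times\cdots\times S_{\theta_d'})$ and let
$\norm{x},\norm{x^*}\leq 1$. By (\ref{Rep}) and Proposition \ref{Key},
$$
|\langle x^*,f(A_1,\ldots,A_d)x\rangle|\lesssim\norm{f}_\infty
\int_{[0,1]^d}\sum_j\bigl|\langle x^*,W_j^{(1)}(t)x\rangle\bigr|\,dt
\lesssim\norm{f}_\infty.
$$
The same estimate holds for each subfamily $(A_k)_{k\in\Lambda}$. By (\ref{Faces})
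it therefore holds on $H^\infty_{0,1}(S_{\theta_1'}\times\cdots\times S_{\theta_d'})$.
\end{proof}

This completes the proof of Theorem \ref{Th11}. The remaining sections are
applications of (\ref{Rep}) and Proposition \ref{Key}.

\section{Characterisation by dilation on $L^p$-spaces}\label{Dilations}

Let $X=L^p(\Sigma)$ with $1<p<\infty$. In \cite{ALM}, Theorem \ref{Th12} is
obtained by combining the isometric dilations of \cite{AFLM} for fractional powers
of the $T_k$, and then undoing these powers. We read the dilation off (\ref{Rep})
instead. Building $J$ and $Q$ from square functions is an idea of Fr\"ohlich and
Weis \cite{FW}, also used in \cite{AFLM}. Our $R_k$ are products of Poisson
kernels, an analogue on the torus of second quantisation.

We use two known results on single operators.
\begin{itemize}
\item[(a)] Let $1<q<\infty$. An operator which is Ritt on $L^2$ and power bounded
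on $L^q$ is Ritt on $L^p$ for every $p$ strictly between $2$ and $q$
\cite[Theorem 1.1]{Bl}.
\item[(b)] A positive contractive Ritt operator on $L^p$ has an
$H^\infty(B_\gamma)$ functional calculus for some $\gamma<\frac{\pi}{2}$
(\cite[Theorem 3.3]{LMX}, see also \cite[Theorem 8.3]{LM}).
\end{itemize}

Call a map $D\colon\Ndb^d\to B(X)$ \emph{dilatable} if
$D(n)=QR_1^{n_1}\cdots R_d^{n_d}J$ with $J,Q,R_k$ as in Theorem \ref{Th12} (2).
Taking $\ell^p$-direct sums shows that dilatable maps form a vector space.

\begin{lemma}\label{Poisson}
Let $E=[0,1]^e$ for some $e\geq 1$, let $\I$ be countable and let
$0<\nu<\frac{\pi}{2}$. For $j\in\I$ and $k=1,\ldots,d$, let $V_j\colon E\to B(X)$
and $\lambda_{k,j}\colon E\to\overline{B_\nu}$ be continuous, and let
$\rho_j\colon E\to\Cdb$ be measurable. Assume that $\sup_tu(V(t))<\infty$ and
$\sup_{j,t}|\rho_j(t)|<\infty$. Then there is a dilatable map $D$ such that
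$$
\langle x^*,D(n)x\rangle=\sum_j\int_E\rho_j(t)\prod_{k=1}^d\lambda_{k,j}(t)^{n_k}\,
\langle x^*,V_j(t)^2x\rangle\,dt,\qquad x\in X,\ x^*\in X^*.
$$
\end{lemma}

\begin{proof}
Equip $\Omega_0=E\times\Tdb^{\I}$ with the product of Lebesgue measure and Haar
probability measure. For $\lambda\in\Ddb$ let $P_\lambda$ be the Poisson
probability measure on $\Tdb$, and let $P_1=\delta_1$. Thus
$\int\eta^r\,dP_\lambda(\eta)$ equals $\lambda^r$ for $r\geq 0$ and
$\overline{\lambda}^{\,|r|}$ for $r<0$. For $F\in C(\Omega_0)$, define
$$
(R_kF)(t,\zeta)=\int_{\Tdb^{\I}}F(t,\zeta\eta)\,
d\Bigl(\bigotimes_jP_{\lambda_{k,j}(t)}\Bigr)(\eta).
$$
If $a\in C(E)$ and $\chi$ is a character of $\Tdb^{\I}$, then
$R_k(a\otimes\chi)=(\kappa_{k,\chi}a)\otimes\chi$, where $\kappa_{k,\chi}$ is a
finite product of functions $\lambda_{k,j}$ and their conjugates. For
$\chi(\zeta)=\zeta_j$ we have $\kappa_{k,\chi}=\lambda_{k,j}$. By the
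Stone-Weierstrass theorem, the $R_k$ preserve $C(\Omega_0)$ and commute. By
Jensen's inequality and the invariance of Haar measure, they extend to positive
contractions on $L^q(\Omega_0)$ for all $1\leq q<\infty$.

Let $M=2/(1-\sin\nu)$ and $G=\{\lambda:|1-\lambda|\leq M(1-|\lambda|)\}$. This set
is convex and contains $1$ and the disc $\{|\lambda|\leq\sin\nu\}$, so it contains
$\overline{B_\nu}$. It is stable under conjugation. It is also stable under
products, since for $\lambda,\mu\in G$,
$$
|1-\lambda\mu|\leq|1-\lambda|+|\lambda|\,|1-\mu|\leq M(1-|\lambda\mu|).
$$
Hence each $\kappa=\kappa_{k,\chi}(t)$ lies in $G$, and
$n|\kappa^n-\kappa^{n-1}|\leq Mn|\kappa|^{n-1}(1-|\kappa|)\leq M$. By Parseval's
identity $R_k$ is a Ritt operator on $L^2(\Omega_0)$, hence on $L^p(\Omega_0)$ by
(a). By Fubini's theorem, tensoring with $I_X$ preserves the norms of operators on
$L^p(\Omega_0)$. So the $R_k$ extend to commuting positive contractive Ritt
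operators on the $L^p$-space $L^p(\Omega_0;X)$.

Let $p'$ be the conjugate exponent of $p$. Define $J\colon X\to L^p(\Omega_0;X)$
and $J'\colon X^*\to L^{p'}(\Omega_0;X^*)$ by
$$
(Jx)(t,\zeta)=\sum_j\zeta_jV_j(t)x,\qquad
(J'x^*)(t,\zeta)=\sum_j\rho_j(t)\overline{\zeta_j}\,V_j(t)^*x^*.
$$
These series converge at every point, because weakly unconditionally Cauchy series
converge in reflexive spaces. Their partial sums are uniformly $\lesssim\norm{x}$
and $\lesssim\norm{x^*}$. Thus they also converge in $L^p$ and $L^{p'}$, and $J,J'$
are bounded. Put $Q=(J')^*$. The operator $R_k$ multiplies the $j$-th term of $Jx$
by $\lambda_{k,j}(t)$. The orthonormality of the $\zeta_j$ now gives the required
formula for $D(n)=QR_1^{n_1}\cdots R_d^{n_d}J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th12}]
Assume (1), so that each $T_k$ has an $H^\infty(B_{\gamma_k})$ functional calculus.
We have
$$
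T_1^{n_1}\cdots T_d^{n_d}=\sum_{\Lambda\subset\{1,\ldots,d\}}\
\prod_{k\in\Lambda}(T_k^{n_k}-I_X),
$$
and it suffices to show that each term is a dilatable function of $n$. This is
trivial for $\Lambda=\emptyset$. Otherwise apply (\ref{Rep}) to
$(I_X-T_k)_{k\in\Lambda}$ and to
$$
f(z)=\prod_{k\in\Lambda}\bigl((1-z_k)^{n_k}-1\bigr)
=\sum_{\Lambda'\subset\Lambda}(-1)^{|\Lambda\setminus\Lambda'|}
\prod_{k\in\Lambda'}(1-z_k)^{n_k}.
$$
The contribution of each $\Lambda'$ has the form considered in Lemma \ref{Poisson},
with $V_j=W_j^{(1/2)}$, $\lambda_{k,j}(t)=1-z_{k,j_k}(t_k)$ for $k\in\Lambda'$, and
$\lambda_{k,j}=1$ for $k\notin\Lambda'$. The hypothesis on $V$ holds by Proposition
\ref{Key}. This proves (2).

Assume (2). By (b) and Theorem \ref{Th11}, $(R_1,\ldots,R_d)$ has an
$H^\infty(B_\gamma^d)$ joint functional calculus for some $\gamma<\frac{\pi}{2}$.
Enlarging $\gamma$, we may assume that all the $T_k$ and $R_k$ are of a common type
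$\omega<\gamma$. For any $\Lambda$, the identity
$$
\prod_{k\in\Lambda}R(\lambda_k,T_k)=Q\prod_{k\in\Lambda}R(\lambda_k,R_k)\,J
$$
holds for $|\lambda_k|>1$ by Neumann series, hence for
$\lambda_k\notin\overline{B_\omega}$ by analytic continuation. Thus
$f(T_1,\ldots,T_d)=Qf(R_1,\ldots,R_d)J$ for all $f\in H^\infty_{0,1}(B_\gamma^d)$,
and (1) follows.
\end{proof}

\section{Contractions on Hilbert space}\label{Hilbert}

As in \cite{ALM}, we rely on two facts. A Ritt contraction on Hilbert space has an
$H^\infty(B_\gamma)$ functional calculus for some $\gamma<\frac{\pi}{2}$
\cite[Theorem 8.1]{LM}. Two commuting contractions $T,T'$ satisfy And\^o's
inequality $\norm{\psi(T,T')}\leq\norm{\psi}_{\infty,\Ddb^2}$ for all polynomials
$\psi$ \cite{An}. No joint dilation of the $d$ operators is required.

\begin{proof}[Proof of Theorem \ref{Th13}]
Let $A_k=I_X-T_k$ for $k\leq d-2$, where $X$ is the Hilbert space. Proposition
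\ref{Key} applies to every subfamily of these operators. Consider the
operator-valued polynomial
$$
F(z)=\phi(1-z_1,\ldots,1-z_{d-2},T_{d-1},T_d).
$$
Its coefficients commute with the $A_k$, and
$F(A_1,\ldots,A_{d-2})=\phi(T_1,\ldots,T_d)$. Write $F=\sum_\Lambda F_\Lambda$,
where $F_\Lambda$ collects the monomials involving exactly the variables
$(z_k)_{k\in\Lambda}$. And\^o's inequality and the formula in (\ref{Faces}) give
$\norm{F_\Lambda(z)}\leq 2^d\norm{\phi}_{\infty,\Ddb^d}$ whenever all
$|1-z_k|\leq 1$. This bounds the constant term $F_\emptyset$.

For $\Lambda\neq\emptyset$, formula (\ref{Rep}) for $(A_k)_{k\in\Lambda}$ applies
to $F_\Lambda$ by linearity. With $V_j=W_j^{(1/2)}$ and
$\norm{x},\norm{x^*}\leq 1$, it gives
\begin{align*}
\bigl|\langle x^*,F_\Lambda(A_1,\ldots,A_{d-2})x\rangle\bigr|
&\lesssim\sup_t\sum_j
\bigl|\langle V_j(t)^*x^*,F_\Lambda(z_j(t))V_j(t)x\rangle\bigr|\\
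&\lesssim\norm{\phi}_{\infty,\Ddb^d}\,\sup_t
\Bigl(\sum_j\norm{V_j(t)^*x^*}^2\Bigr)^{1/2}
\Bigl(\sum_j\norm{V_j(t)x}^2\Bigr)^{1/2}.
\end{align*}
In Hilbert space, finite sums satisfy
$\sum_j\norm{V_j(t)x}^2=\Edb\norm{\sum_j\varepsilon_jV_j(t)x}^2\leq u(V(t))^2$, and
likewise for the adjoints. The last supremum is therefore at most
$\sup_tu(V(t))^2$, which is finite by Proposition \ref{Key}. Summing over $\Lambda$
ends the proof.
\end{proof}

\end{document}
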